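\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hereditarily self-similar pro-$p$ groups]{Hereditarily
self-similar $p$-adic analytic pro-$p$ groups of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

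\begin{abstract}
  For every prime $p$, we classify the torsion-free $p$-adic analytic
  pro-$p$ groups all of whose non-trivial closed subgroups act
  faithfully and self-similarly on the $p$-ary tree, transitively on
  its first level.  This completes a classification that Noseda and
  Snopce obtained in dimensions less than $p$.  New families appear
  from dimension $p$ onwards.  Unless the group is virtually abelian,
  it is enough to impose the condition on open subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$.  A pro-$p$ group is \emph{self-similar of index $p$}
if it has a faithful self-similar action on the rooted $p$-ary tree
that is transitive on the first level.  We study pro-$p$ groups $G$
such that
\begin{equation}\tag{$*$}\label{equ:star}
  \begin{gathered}
    \text{every non-trivial finitely generated closed subgroup of $G$}\\
    \text{is self-similar of index $p$.}
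  \end{gathered}
\end{equation}
Noseda and Snopce~\cite{NS22} call these groups \emph{strongly
hereditarily self-similar of index $p$}.  They omit the word
`strongly' when only open subgroups are considered.  We determine all
torsion-free $p$-adic analytic pro-$p$ groups with the
property~\eqref{equ:star}.

Call an element $\lambda$ of an algebraic closure of $\Q_p$
\emph{admissible} if it is not a root of unity and
\begin{itemize}
\item for $p>2$: $\lambda^{p^k} \in 1+p\Z_p$ for some $k \geq 0$;
\item for $p=2$: $\lambda \in \Z_2^*$, or $\lambda^{2^k} \in 3+4\Z_2$
  for some $k \geq 1$.
\end{itemize}

\begin{thm}\label{thm:main}
  A non-trivial torsion-free $p$-adic analytic pro-$p$ group satisfies
  \eqref{equ:star} exactly when it is isomorphic to one of the
  following groups, in which $\langle t \rangle \cong \Z_p$:
  \begin{enumerate}
  \item $\Z_p^d$, for $d \geq 1$;
  \item $\langle t \rangle \ltimes \Z_p[\lambda]^a$, for $a \geq 1$,
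    where $\lambda$ is admissible and $t$ acts as multiplication
    by~$\lambda$;
  \item $(\langle t \rangle \ltimes \Z_p[\zeta]) \times \Z_p^b$, for $b
    \geq 0$, where $t$ acts as multiplication by a primitive $p$th
    root of unity $\zeta$;
  \item $(\langle t \rangle \ltimes \Z_p[C_p]) \times \Z_p^b$, for $b
    \geq 0$, where $t$ acts on the group ring as multiplication by a
    generator of $C_p$.
  \end{enumerate}
\end{thm}

For most groups the weaker condition already gives the same answer.

\begin{thm}\label{thm:open}
  Let $G$ be a torsion-free $p$-adic analytic pro-$p$ group that is not
  virtually abelian.  If all open subgroups of $G$ are self-similar of
  index $p$, then $G$ is one of the groups in \textup{(2)} of
  Theorem~\ref{thm:main}.
\end{thm}

The first hypothesis on the structure of $G$, that it is not virtually
abelian, cannot be dropped.  By Lemma~\ref{lem:cyclic} below, the group
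$(\langle t \rangle \ltimes \Z_p[\zeta]^2) \times \Z_p$ is hereditarily
self-similar of index $p$ but does not satisfy~\eqref{equ:star}.  We do
not classify the virtually abelian groups that satisfy only the weaker
condition.

\smallskip

The study of self-similar actions of $p$-adic analytic groups was taken
up by Noseda and Snopce in~\cite{NS19}, where unsolvable groups of
dimension $3$ are treated for $p \geq 5$.  In~\cite{NS22} they
classified the solvable torsion-free groups of dimension less than $p$
that satisfy \eqref{equ:star}.  They removed the solvability assumption
in~\cite{NS23}, by studying norm one groups of $p$-adic division
algebras; see also \cite{WBZ} for compact open subgroups of simple
groups.  The groups they found are those in (1), and those in (2) with
$\lambda \in \Z_p$.  They deduced that, in dimensions less than $p$,
the condition \eqref{equ:star} singles out the maximal pro-$p$ Galois
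groups of fields containing a primitive $p$th root of unity.

Their approach rests on the correspondence with Lie lattices, which is
available for all torsion-free groups of dimension less than $p$ by
\cite{GK09}.  It leaves the classification open in dimensions $p$ and
above, and thus in all dimensions greater than $1$ when $p=2$.
Theorem~\ref{thm:main} settles this problem.  It also shows that the
bound on the dimension in their result is sharp.  For odd $p$, the
$p$-dimensional groups $\langle t \rangle \ltimes \Z_p[\zeta]$, with $t$
acting as $\zeta$ or as $(1+p)\zeta$, satisfy \eqref{equ:star}, yet by
\cite{Wa92} they are not maximal pro-$p$ Galois groups of such fields.

The groups of Noseda and Snopce also occur in the classification, by
Klopsch and Snopce~\cite{KS11}, of the pro-$p$ groups whose open
subgroups all need the same number of generators.  For saturable
groups the two problems turn out to be equivalent.

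\begin{cor}\label{cor:sat}
  Let $G \neq 1$ be a saturable pro-$p$ group of finite rank, for
  instance a uniform group or a torsion-free $p$-adic analytic pro-$p$
  group of dimension less than $p$.  The following are equivalent:
  \begin{enumerate}
  \item[(i)] $G$ is hereditarily self-similar of index $p$;
  \item[(ii)] $G$ satisfies \eqref{equ:star};
  \item[(iii)] all open subgroups of $G$ have the same minimal number
    of generators.
  \end{enumerate}
\end{cor}

Beyond saturable groups, neither of (ii) and (iii) implies the other.
The groups in (4) do not satisfy (iii).  For $a \geq 2$, the group
$\langle t \rangle \ltimes \Z_2^a$ with $t$ acting as $-1$ satisfies
(iii) by \cite{KS11}, but Lemma~\ref{lem:cyclic} shows that it is not
self-similar of index $2$.

\smallskip

The strategy of the proof is taken from~\cite{KS11}.  A condition on
all open subgroups can be tested on any lattice in the Lie algebra, in
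particular on one that is adapted to a small generating set or to an
element acting in a non-scalar way.  This forces the Lie algebra to be
abelian, or one-dimensional over an abelian ideal on which it acts by
scalars; see Proposition~\ref{pro:Lie}.  One then recovers the group
from an abelian normal subgroup, by comparing the trivial and the
cyclotomic constituents of $\Z_p[C_p]$-lattices.  In place of the
number of generators we use the eigenvalues of a virtual endomorphism.
The use of eigenvalues goes back to Nekrashevych and Sidki~\cite{NeSi}
for abelian groups, and to Gl\"ockner's computation of the scale on
$p$-adic Lie groups~\cite{Gl98}.

\bigskip

\noindent \textit{Notation.}  Subgroups are closed, homomorphisms are
continuous, and generation of groups is meant topologically.  The
absolute value on the algebraic closure of $\Q_p$ is normalised by
$\lvert p \rvert = p^{-1}$.  Vector spaces are finite-dimensional over
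$\Q_p$, and a lattice in such a space is a compact open
$\Z_p$-submodule.  For the Lie theory of $p$-adic analytic groups we
refer to~\cite{DDMS}.

\section{Lie algebras and preliminaries}

A \emph{virtual endomorphism} of index $p$ of a pro-$p$ group $G$ is a
homomorphism $\phi \colon D \to G$, where $D$ is an open subgroup of
index $p$.  A subgroup $N$ is \emph{$\phi$-invariant} if $N \leq D$ and
$\phi(N) \leq N$.  One calls $\phi$ \emph{simple} if $G$ has no
non-trivial $\phi$-invariant normal subgroup.  A finitely generated
pro-$p$ group is self-similar of index $p$ if and only if it has a
simple virtual endomorphism of index $p$; see \cite[Chapter~2]{Ne05}
and~\cite{NS19}.  We work with this description throughout.

If $G$ is $p$-adic analytic with Lie algebra $\fg$, then the
differential of $\phi$ is a Lie endomorphism $f$ of $\fg$, and
\begin{equation}\label{equ:Ad}
  f \circ \Ad(g) = \Ad(\phi(g)) \circ f \qquad \text{for $g \in D$.}
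\end{equation}

We say that $\fg$ is of \emph{scalar type} if it is abelian or of the
form $\Q_p x \oplus \fa$, where $\fa$ is an abelian ideal and $\ad(x)
\vert_\fa = \id$.  By \cite[Lemma~2.2]{KS11}, these are the Lie
algebras that cannot be generated by fewer than $\dim \fg$ elements.

\begin{pro}\label{pro:Lie}
  Let $G$ be an infinite $p$-adic analytic pro-$p$ group that is
  hereditarily self-similar of index $p$.  Then its Lie algebra is of
  scalar type.
\end{pro}

Three lemmas prepare the proof.

\begin{lem}\label{lem:bounded}
  Let $\phi \colon D \to G$ be a simple virtual endomorphism of a
  $p$-adic analytic pro-$p$ group, with differential $f$.  Then no
  non-zero compact $\Z_p$-submodule of $\fg$ is stable under both $f$
  and $\Ad(G)$.
\end{lem}

\begin{proof}
  Suppose that $\Lambda$ is such a submodule.  For large $n$, the set
  $\exp(p^n \Lambda)$ lies in $D$ and is stable under $\phi$ and under
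  conjugation by $G$.  It generates a non-trivial $\phi$-invariant
  normal subgroup.
\end{proof}

An endomorphism $f$ of a vector space $V$ yields an $f$-stable
decomposition $V = V^+ \oplus V^0$, where the eigenvalues on $V^+$ have
absolute value greater than $1$ and those on $V^0$ are integral.  By
the Cayley--Hamilton theorem, the powers of $f$ are bounded on $V^0$.

\begin{lem}\label{lem:slope}
  Suppose that $\lvert L + f(L) : L \rvert \leq p$ for some lattice $L$
  in $V$.
  \begin{enumerate}
  \item[(i)] The only $f$-stable subspaces of $V^+$ are $0$ and $V^+$.
  \item[(ii)] If $V = V^+ \neq 0$, then $h = f^{-1}$ maps $L$ into
    itself, and the characteristic polynomial of $h$ is an Eisenstein
    polynomial.
  \end{enumerate}
\end{lem}

\begin{proof}
  There are bases $(u_i)$ and $(w_i)$ of $L$ and scalars $c_i$ with
  $f(u_i) = c_i w_i$.  The index in question is $\prod_i \max\{1, \lvert
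  c_i \rvert\}$.  Hence all exterior powers of $f$ have norm at most
  $p$, and $\lvert \det(f \vert_{V^+}) \rvert \leq p$.  On any non-zero
  $f$-stable subquotient of $V^+$, the determinant of $f$ has absolute
  value at least $p$.  This gives~(i).

  In the situation of (ii) we have $\lvert \prod_i c_i \rvert = p$.  Thus
  one $c_i$ has absolute value $p$ and the others are units, so that
  $h(L) \subseteq L$.  The eigenvalues of $h$ have absolute value less
  than $1$, and $\lvert \det h \rvert = p^{-1}$.
\end{proof}

In case (ii), $\Q_p[h]$ is a field with ring of integers $\Z_p[h]$ and
uniformiser $h$, and $V$ is one-dimensional over this field.

\begin{lem}\label{lem:lattice}
  Let $G$ be as in Proposition~\ref{pro:Lie}.  For every lattice $L$ in
  $\fg$ there is an automorphism $f$ of $\fg$ such that $\lvert L + f(L)
  : L \rvert \leq p$ and $\fg^0$ contains no non-zero $f$-stable ideal
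  of~$\fg$.
\end{lem}

\begin{proof}
  Put $d = \dim \fg$.  Choose $n$ so large that $[p^n L, L] \subseteq
  p^{d+2} L$ and that $H = \exp(p^n L)$ is a uniform open subgroup of
  $G$.  Let $\phi \colon D \to H$ be a simple virtual endomorphism of
  index $p$, with differential $f$.  As $D$ contains $H^p$, the set
  $\log D$ is a sublattice of index $p$ in $p^n L$, and $f$ maps it into
  $p^n L$.  Therefore $\lvert L + f(L) : L \rvert \leq p$.  In particular,
  $f(L) \subseteq p^{-1} L$.

  Let $\fj \subseteq \fg^0$ be an $f$-stable ideal, and put $\Lambda =
  \sum_{i=0}^{d-1} f^i(L \cap \fj)$.  This module is $f$-stable by the
  Cayley--Hamilton theorem, and
  \[
  L \cap \fj \subseteq \Lambda \subseteq p^{-d} (L \cap \fj).
  \]
  Hence $[p^n L, \Lambda] \subseteq p^2 \Lambda$, so $\Lambda$ is stable
  under $\Ad(H) = \exp(\ad(p^n L))$.  Lemma~\ref{lem:bounded} gives $\fj
  = 0$.  Taking $\fj = \ker f$, we see that $f$ is an automorphism.
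\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:Lie}]
  First assume that $\fg$ is semisimple, with Killing form $\kappa$.
  Since $\dim \fg \geq 3$, there is a plane in $\fg$ on which $\kappa$ is
  anisotropic.  This is clear if $\kappa$ itself is anisotropic.
  Otherwise take a hyperbolic plane, a vector $y$ orthogonal to it with
  $\kappa(y,y) \neq 0$, and a vector $x$ in it such that
  $-\kappa(x,x) \kappa(y,y)$ is a non-square.  The pairs spanning an
  anisotropic plane form an open subset of $\fg \times \fg$.  The pairs
  generating $\fg$ form a Zariski-open subset, which is non-empty by
  Kuranishi's theorem~\cite{Ku51} and hence dense.  So we may choose
  generators $x,y$ of $\fg$ that span an anisotropic plane $U$.

  Fix a lattice $L_0$.  For $m \in \N$, let $f_m$ be an automorphism
  provided by Lemma~\ref{lem:lattice} for the lattice $\Z_p x + \Z_p y +
  p^m L_0$.  Then
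  \[
  f_m(x), f_m(y) \in p^{-1} (\Z_p x + \Z_p y) + p^{m-1} L_0.
  \]
  As $x$ and $y$ generate $\fg$, the sequence $(f_m)$ is bounded.  A
  subsequence converges to a Lie endomorphism $f$ that preserves
  $\kappa$ and maps $U$ into itself.  The isometry group of $U$ is
  compact, so the powers of $f$ are bounded on $U$, and therefore on
  $\fg$.  Thus the characteristic polynomial of $f$ has coefficients in
  $\Z_p$.  Since $\Z_p$ is open in $\Q_p$, the same holds for some
  $f_m$.  For this automorphism $\fg = \fg^0$, a contradiction.

  Hence $\fg$ has a non-zero solvable radical.  Let $\fa$ be the last
  non-zero term of the derived series of the radical, and let $\fc$ be
  the centraliser of $\fa$ in $\fg$.  Both ideals are stable under all
  automorphisms, and $\fa$ is abelian.  Consider any automorphism $f$ as
  in Lemma~\ref{lem:lattice}.  Since $\fa \not\subseteq \fg^0$,
  Lemma~\ref{lem:slope}(i) gives $\fg^+ \subseteq \fa$.  The subspace
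  $\fc \cap \fg^0$ is normalised by the subalgebra $\fg^0$ and
  centralised by $\fg^+$.  It is therefore an $f$-stable ideal, and so
  it vanishes.  Consequently
  \begin{equation}\label{equ:a}
    \fg^+ = \fa = \fc.
  \end{equation}
  In particular, $\fg/\fa$ acts faithfully on $\fa$.  It remains to show
  that it acts by scalars.

  Assume that $X = \ad(x) \vert_\fa$ is not a scalar, for some $x \in
  \fg$, and put $e = \dim \fa$.  We choose a lattice $A$ in $\fa$ such
  that
  \begin{equation}\label{equ:sandwich}
    p^{q+1} A \subseteq X(A) \subseteq p^q A \quad \text{holds for no $q
    \in \Z$.}
  \end{equation}
  If $X$ is singular, any lattice will do.  Otherwise pick $v$ with
  $X(v) \notin \Q_p v$, and let $A$ have a basis beginning with $v$ and
  $p^N X(v)$.  The second inclusion in \eqref{equ:sandwich} then forces
  $q \leq -N$, and the first forces $\lvert \det X \rvert \geq
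  p^{(N-1)e}$.  This fails for large $N$.

  Let $C$ be a lattice in a complement of $\fa \oplus \Q_p x$.  For $m
  \in \N$, let $f_m$ be an automorphism provided by
  Lemma~\ref{lem:lattice} for the lattice $A \oplus \Z_p x \oplus p^m C$.
  Then $\lvert A + f_m(A) : A \rvert \leq p$.  By \eqref{equ:a} and
  Lemma~\ref{lem:slope}(ii), the map $h_m = (f_m \vert_\fa)^{-1}$ lies in
  $\End(A)$ and has an Eisenstein characteristic polynomial.  Modulo
  $\fa$ we have $f_m(x) \equiv \omega_m x + p^{m-1} c_m$, with $\omega_m
  \in p^{-1} \Z_p$ and $c_m \in C$.  Hence
  \[
  h_m^{-1} X h_m = \omega_m X + p^{m-1} \ad(c_m) \vert_\fa.
  \]
  Passing to a convergent subsequence, we obtain $\omega \in \Q_p$ and $h
  \in \End(A)$, again with Eisenstein characteristic polynomial, such
  that $X h = \omega h X$.

  The kernel of $X$ is a proper $h$-stable subspace, so $X$ is
  invertible.  Taking determinants gives $\omega^e = 1$, and hence $X(A)$
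  is an $h$-stable lattice.  As $A$ is free of rank one over the
  discrete valuation ring $\Z_p[h]$, we get $X(A) = h^j(A)$ for some $j
  \in \Z$.  Since $h^e(A) = pA$, this contradicts \eqref{equ:sandwich}.
\end{proof}

Our simple virtual endomorphisms are built from the following standard
map.  Let $O$ be the ring of integers in a totally ramified finite
extension of $\Q_p$, with uniformiser $\pi$.  Let $A$ be a free
$O$-module with basis $e_1, \ldots, e_a$, and let $A_1$ be the submodule
of index $p$ spanned by $e_1, \ldots, e_{a-1}, \pi e_a$.  Define an
$O$-linear isomorphism
\begin{equation}\label{equ:shift}
  \sigma \colon A_1 \to A, \qquad e_i \mapsto e_{i+1} \quad (i<a),
  \qquad \pi e_a \mapsto e_1.
\end{equation}
Its linear extension satisfies $\sigma^a = \pi^{-1}$, so $A$ has no
non-zero $\sigma$-invariant subgroup.  With $O = \Z_p$, this shows that
$\Z_p^a$ is self-similar of index $p$.

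The last lemma of this section deals with extensions of degree $p$.
Let $G$ be a non-abelian torsion-free $p$-adic analytic pro-$p$ group
with an abelian subgroup $T$ of index $p$.  The Lie algebra of $G$ is $V
= \Q_p \otimes T$.  Under the action of $\Ad(G) \cong C_p$ it decomposes
as $V = V_1 \oplus V_2$, where $V_1$ is the space of fixed vectors and
$V_2$ is a vector space over $\Q_p(\zeta)$.  Put
\[
n_1(G) = \dim_{\Q_p} V_1, \qquad n_2(G) = \dim_{\Q_p(\zeta)} V_2.
\]
Both numbers are positive: $G$ is non-abelian, and $s^p$ is a non-zero
fixed vector for each $s \in G \setminus T$.

\begin{lem}\label{lem:cyclic}
  In this situation, $G$ is self-similar of index $p$ if and only if
  $n_2(G) \leq n_1(G)$.
\end{lem}

\begin{proof}
  Fix $s \in G \setminus T$, and write $n_i = n_i(G)$.  For a linear map
  $f \colon V_2 \to V_1$ put
  \[
  f^\sharp \colon V_2 \to V_1^{p-1}, \qquad v \mapsto \big(
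  f(\Ad(s)^i v) \big)_{0 \leq i \leq p-2}.
  \]
  The kernel of $f^\sharp$ is the largest $\Ad(G)$-stable subspace of
  $\ker f$.

  Let $\phi \colon D \to G$ be a simple virtual endomorphism of index
  $p$, with differential $f$.  Assume that $D \neq T$, so that $\Ad(D) =
  \Ad(G)$.  By \eqref{equ:Ad}, $\ker f$ is $\Ad(G)$-stable, and
  Lemma~\ref{lem:bounded} shows that $f$ is bijective.  Now
  \eqref{equ:Ad} implies that $\phi(D \cap T) \leq T$ and that $f$
  normalises $\Ad(G)$.  Hence $\lvert T + f(T) : T \rvert \leq p$, and $f$
  preserves $V_1$ and $V_2$.  By Lemma~\ref{lem:slope}(i), one of these
  two spaces, say $V_j$, lies in $V^0$.  Then $\sum_{i \geq 0} f^i(T \cap
  V_j)$ is compact, non-zero and stable under $f$ and $\Ad(G)$.  This
  contradicts Lemma~\ref{lem:bounded}.

  Thus $D = T$.  As $T$ is not $\phi$-invariant, the abelian group
  $\phi(T)$ contains an element outside $T$, and so $f(V) \subseteq V_1$.
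  By Lemma~\ref{lem:bounded}, the map $(f \vert_{V_2})^\sharp$ is
  injective.  Comparing dimensions gives $n_2 \leq n_1$.

  Conversely, suppose that $n_2 \leq n_1$.  Put $T_1 = T \cap V_1$.  The
  group $C = \langle s \rangle T_1$ is torsion-free abelian, and we
  identify it with a lattice in $V_1$ that contains $T_1$ with index $p$.
  For a suitable basis of $C$, the map \eqref{equ:shift} is an
  isomorphism $\sigma \colon T_1 \to C$.  Since $T/T_1$ is torsion-free,
  $\sigma$ extends to a homomorphism $\phi \colon T \to C$.  The
  extensions form a coset of $\Hom(T/T_1, C)$, so their restrictions to
  $V_2$ fill an open subset of $\Hom(V_2,V_1)$.

  The maps $f \in \Hom(V_2,V_1)$ with injective $f^\sharp$ form a
  Zariski-open set.  It is non-empty: identify $V_2$ with
  $\Q_p(\zeta)^{n_2}$, apply the trace in each coordinate, and embed
  $\Q_p^{n_2}$ in $V_1$.  We may therefore choose $\phi$ so that $(\phi
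  \vert_{V_2})^\sharp$ is injective.

  Let $N \leq T$ be a $\phi$-invariant normal subgroup of $G$.  Then
  $\phi(N) \leq N \cap C = N \cap T_1$.  Hence $N \cap T_1$ is
  $\sigma$-invariant, and so trivial.  It follows that $N \subseteq V_2$
  and that $\phi$ vanishes on $N$.  By our choice of $\phi$, the group $N$
  is trivial.
\end{proof}

\section{The classification -- proof of Theorems~\ref{thm:main}
and~\ref{thm:open}}

We first check that the groups in the list satisfy \eqref{equ:star}.
For the converse, Proposition~\ref{pro:Lie} leaves two cases, according
to whether the Lie algebra is abelian or not.

\subsection{}\label{sec:if} Let $\lambda$ be admissible.  Clearly,
$\lambda^p$ is admissible too.  We claim that $\Z_p[\lambda]$ is the ring
of integers in a totally ramified extension of $\Q_p$.  There is nothing
to prove if $\lambda \in \Z_p$.  Otherwise let $k \geq 1$ be minimal such
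that $\nu = \lambda^{p^k}$ lies in $\Z_p$.

If $\lvert \nu - 1 \rvert = p^{-1}$, then $\lambda - 1$ is a root of the
Eisenstein polynomial $(1+X)^{p^k} - \nu$, and the claim follows.  This
covers $p=2$, because no square is congruent to $3$ modulo $4$.  In the
remaining case $p$ is odd and $\nu = \eta^p$ with $\eta \in 1+p\Z_p$.
Then $\mu = \lambda^{p^{k-1}}$ equals $\zeta \eta$ for a primitive $p$th
root of unity $\zeta$.  Thus $\Z_p[\mu] = \Z_p[\zeta]$, with uniformiser
$\mu - 1$, and $\lambda - 1$ is a root of the Eisenstein polynomial
$(1+X)^{p^{k-1}} - \mu$ over this ring.  This proves the claim.

Now let $G = \langle t \rangle \ltimes A$ be as in (2), with $A =
\Z_p[\lambda]^a$.  Using \eqref{equ:shift}, define
\[
\phi \colon \langle t \rangle \ltimes A_1 \to G, \qquad t^i v \mapsto t^i
\sigma(v).
\]
A $\phi$-invariant normal subgroup $N$ meets $A$ trivially and therefore
centralises $A$.  As $\lambda$ is not a root of unity, $A$ is its own
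centraliser, so $N = 1$.  Thus $G$ is self-similar of index $p$.

A subgroup of $G$ that is not contained in $A$ has the form $\langle t'
\rangle \ltimes B$, with $t' \in t^{p^j} A$ and $B \leq A$.  Here $B$ is a
free module over the discrete valuation ring $\Z_p[\lambda^{p^j}]$.  Hence
every non-trivial subgroup of $G$ is again as in (1) or (2), and the
groups in (1) and (2) satisfy~\eqref{equ:star}.

Finally, every non-abelian subgroup $K$ of a group in (3) or (4) has an
abelian subgroup of index $p$, with $n_2(K) = 1$.  By
Lemma~\ref{lem:cyclic}, these groups satisfy \eqref{equ:star} as well.

\subsection{}\label{sec:nonab} Let $G$ be as in Theorem~\ref{thm:open}.
By Proposition~\ref{pro:Lie}, its Lie algebra is $\Q_p x \oplus \fa$ with
$\fa \neq 0$ abelian and $\ad(x) \vert_\fa = \id$.  Let $\rho \colon G \to
\GL(\fa)$ be the adjoint action on the derived algebra $\fa$.  An open
subgroup of $G$ acts by scalars.  The homomorphism $\log \circ \det \circ
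\rho$ has differential $\tr \circ \ad$, so its kernel $G_0$ has Lie algebra
$\fa$, and $G/G_0 \cong \Z_p$.

Put $A = G_0 \cap \ker \rho$, an open subgroup of $G_0$ that is normal in
$G$.  It acts trivially on its Lie algebra, so its centre is open.  By
Schur's theorem its commutator subgroup is finite, and hence trivial.  We
identify $A$ with a lattice in $\fa$.

Let $t \in G \setminus G_0$ and $\tau = \rho(t)$.  Some power $\tau^{p^k}$
is a scalar $\nu$, and $\nu$ is not a root of unity.  We claim that
\begin{equation}\label{equ:dvr}
  \text{$\Q_p[\tau]$ is a field with ring of integers $\Z_p[\tau]$.}
\end{equation}

Let $B \subseteq A$ be any $\tau$-stable lattice in $\fa$.  The open
subgroup $K = \langle t \rangle \ltimes B$ has a simple virtual
endomorphism $\phi \colon D \to K$ of index $p$.  Put $B_1 = D \cap B$.  The
group $[D,D]$ contains $p(\tau^p - 1)B$, which is open in $B$.  Since $K/B$
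is torsion-free abelian, it follows that $\phi(B_1) \leq B$.  As $B$ is not
$\phi$-invariant, $B_1$ has index $p$ in $B$, and $D$ contains an element $s
\in tB$.

Let $f \in \End(\fa)$ be the linear extension of $\phi \vert_{B_1}$.  It is
non-zero, because $B_1$ is not $\phi$-invariant.  Writing $\phi(s) \in t^e
B$ with $e \in \Z_p$, we have $f \tau = \tau^e f$.  This gives $\nu =
\nu^e$, so $e = 1$ and $f$ commutes with $\tau$.  The compact module
$\sum_{i \geq 0} f^i(B \cap \fa^0)$ is stable under $f$ and $\tau$, and
Lemma~\ref{lem:bounded} shows that $\fa^0 = 0$.

By Lemma~\ref{lem:slope}(ii), $\fa$ is one-dimensional over the field
$\Q_p[f]$, and $B$ is stable under the ring of integers of this field.
Since $\tau$ commutes with $f$, it lies in $\Q_p[f]$.  Thus $\Q_p[\tau]$ is a
field, and its ring of integers $O$ stabilises every $\tau$-stable lattice
$B \subseteq A$.  Apply this to $B = \bigoplus_i \Z_p[\tau] v_i$, where the
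$v_i \in A$ form a basis of $\fa$ over $\Q_p[\tau]$.  We obtain $O =
\Z_p[\tau]$, which proves~\eqref{equ:dvr}.

Next we show that $G_0 = A$.  Otherwise there is $s \in G_0 \setminus A$ with
$s^p \in A$.  The map $\rho(s)$ is not the identity, has order $p$, and
fixes the non-zero vector $s^p$.  Choose $t \in G \setminus G_0$ such that
$\rho(t)$ is a scalar.  Then $\rho(ts)$ has an eigenvalue in $\Q_p$ but is
not a scalar.  This contradicts \eqref{equ:dvr} for the element $ts$.

Hence $G = \langle t \rangle \ltimes A$ for a suitable $t$.  By
\eqref{equ:dvr}, we may regard $\rho(t)$ as an algebraic element $\lambda$,
and $A$ is a free module over the discrete valuation ring $\Z_p[\lambda]$.
Let $k \geq 0$ be minimal such that $\nu = \lambda^{p^k}$ lies in $\Z_p$.  As
$G$ is a pro-$p$ group, $\nu \in 1+p\Z_p$.  So $\lambda$ is admissible if $p$
is odd or $k=0$.  Suppose that $p=2$ and $k \geq 1$.  Applying
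\eqref{equ:dvr} to $t^{2^{k-1}}$, we see that the quadratic order
$\Z_2[\sqrt{\nu}]$ is maximal.  If $\nu \equiv 1$ modulo $4$, then
$(1+\sqrt{\nu})/2$ is integral, which is impossible.  Thus $\nu \in
3+4\Z_2$, and $\lambda$ is admissible.  This proves
Theorem~\ref{thm:open}.

\subsection{} To finish the proof of Theorem~\ref{thm:main}, let $G$ be
torsion-free, virtually abelian and non-abelian, and suppose that $G$
satisfies \eqref{equ:star}.  As in Section~\ref{sec:nonab}, Schur's theorem
shows that the open subgroup $T = \ker \Ad$ is abelian.  The finite group $P
= G/T$ is non-trivial and acts faithfully on $V = \Q_p \otimes T$.

Let $C \leq P$ be a subgroup of order $p$, generated by the image of $s \in
G$.  Let $V_C$ be the sum of the non-trivial irreducible $\Q_p[C]$-submodules
of $V$.  The subgroup $K = \langle s \rangle (T \cap V_C)$ is non-abelian and
has the abelian subgroup $\langle s^p \rangle \times (T \cap V_C)$ of index
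$p$.  Thus $n_1(K) = 1$, and Lemma~\ref{lem:cyclic} gives $n_2(K) = 1$.  In
other words,
\begin{equation}\label{equ:line}
  \dim V_C = p-1 \quad \text{for every subgroup $C \leq P$ of order $p$.}
\end{equation}
We deduce that $P$ has no subgroup $Q$ of order $p^2$.

\smallskip

\noindent \textit{Case 1:} $Q$ is cyclic.  Then $V$ contains a faithful
irreducible $\Q_p[Q]$-module.  It has dimension $p(p-1)$ and lies in $V_C$,
where $C$ is the subgroup of order $p$ in $Q$.  This contradicts
\eqref{equ:line}.

\smallskip

\noindent \textit{Case 2:} $Q \cong C_p \times C_p$.  Let $m$ be the number
of non-trivial summands in a decomposition of $V$ into irreducible
$\Q_p[Q]$-modules.  Each of them has dimension $p-1$ and lies in $V_C$ for
exactly $p$ of the $p+1$ subgroups $C \leq Q$ of order $p$.  Summing
\eqref{equ:line} over these subgroups gives $pm = p+1$, which is absurd.

\smallskip

Hence $\lvert P \rvert = p$ and $n_2(G) = 1$.  By a theorem of Heller and
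Reiner~\cite{HR62}, every $\Z_p[C_p]$-lattice is a direct sum of copies of
$\Z_p$, $\Z_p[\zeta]$ and $\Z_p[C_p]$.  So $T = T_0 \oplus I$, where $P$ acts
trivially on $T_0$ and $I$ is isomorphic to $\Z_p[\zeta]$ or $\Z_p[C_p]$.

Take $s \in G \setminus T$.  Then $s^p$ is a fixed vector, and replacing $s$
by $sv$, for $v \in T$, adds the norm of $v$ to it.  Every fixed vector of
$I$ is a norm, so we may assume that $s^p \in T_0$.  Every element of $pT_0$
is a norm as well.  Since $G$ is torsion-free, it follows that $s^p \notin
pT_0$, and so $s^p$ belongs to a basis of $T_0$.  Therefore $G \cong (\langle
s \rangle \ltimes I) \times \Z_p^b$ for some $b \geq 0$, and $G$ is as in (3)
or~(4).  This completes the proof of Theorem~\ref{thm:main}.

\subsection{} It remains to prove Corollary~\ref{cor:sat}.  Clearly, (ii)
implies (i).  If (i) holds, then the Lie algebra of $G$ is of scalar type, by
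Proposition~\ref{pro:Lie}.  For saturable groups this is equivalent to (iii),
by \cite[Proposition~2.1]{KS11}.  Finally, by \cite[Corollary~2.4]{KS11}, a
saturable group satisfying (iii) is as in (1), or as in (2) with $\lambda =
1+p^s$ for some $s \geq 1$.  Section~\ref{sec:if} shows that it satisfies~(ii).

\end{document}
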